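# The Weil–Petersson product of shears along arbitrary geodesic laminations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolpert computed the Weil–Petersson product of Thurston shears along finitely many ideal geodesics, with weights balanced at every cusp. We prove a product formula for arbitrary transverse cocycles on arbitrary geodesic laminations of a closed surface. More generally, it holds for length gradients of Hölder geodesic currents on a surface of finite area, with finitely many ends in the cusps and no balance condition. The product is the energy of the two length distributions for the operator $2-\Delta$, minus twice the total sine of the crossing angles. For ideal geodesics we evaluate it explicitly, which extends and corrects Wolpert's formula. We also obtain three inequalities with explicit constants and optimal dependence on the genus.

## 1. Introduction

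Let $X=\Gamma\backslash\mathbb H$ be a connected, oriented, complete hyperbolic surface with metric $\rho$ and finite area $A=2\pi|\chi|$. At each cusp we use a coordinate $z=x+iy$ with $z\sim z+1$. The Laplacian $\Delta$ is nonpositive. The Weil–Petersson (WP) norm of a harmonic Beltrami differential is $\|\mu\|^2=\int_X|\mu|^2dA$, and $\nabla$ is the WP gradient on Teichmüller space $\mathcal T$. Put
$$R(x)=x\log\left|\frac{x+1}{x-1}\right|-2 .$$

### 1.1 Previously known results

For primitive closed geodesics, Riera [R] proved
$$\frac\pi2\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle=\delta_{\alpha\beta}\,\ell_\alpha+\sum R(\cos\theta)+\sum R(\cosh d),$$
with sums over crossings and common perpendiculars. The main theorem of Wolpert's paper [W, §9] extends this to finite weighted sums of ideal (cusp-to-cusp) geodesics whose weights sum to zero at each cusp. Šarić, Wang and Wolfram [SWW] later computed the WP metric of universal Teichmüller space in shear coordinates on the Farey tessellation.

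These results concern locally finite families of geodesics. On a general lamination the leaves accumulate, $R$ is singular at distance zero, and a transverse cocycle is not a measure. In that setting the WP *symplectic* form was computed by Sözen and Bonahon [SB]. I know of no corresponding extension of the Riera–Wolpert formula.

We will also improve three inequalities.

- Bonsante, Seppi and Tamburelli [BST] proved $\|\nabla\ell_\sigma\|\ge a\,\ell_\sigma/|\chi|$ for measured laminations on closed surfaces, with a universal $a>0$.
- Huang, Ohshika, Pan and Papadopoulos [HOPP] proved $\|V\|_e\le C_1\|V\|\le C_2\|V\|_{\rm Th}$ for the earthquake, WP and Thurston norms, with constants depending on the topology.
- Aougab, Gaster, Patel and Sapir [AGPS] proved that a curve with $N$ self-intersections has length at most $C\sqrt N$ in some hyperbolic metric, with $C$ depending on the topology. Compare [G, Question 2].

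### 1.2 Definitions

Let $G$ be the manifold of unoriented geodesics of $\mathbb H$. Following Bonahon [B2], a *Hölder current* is a $\Gamma$-invariant real linear functional $F\mapsto\int F\,d\sigma$ on compactly supported Hölder functions on $G$ with the following property. For every compact $K\subset G$ and $0<\nu\le1$, it is bounded in the Hölder norm $\|\cdot\|_\nu$ on functions supported in $K$.

If $X$ has cusps, we also require that, for some $y_0\geq 1$, the geodesics of $\operatorname{supp}\sigma$ meeting a cusp region $\{y>y_0\}$ are vertical, are finite in number modulo $z\mapsto z+1$, and carry weighted Dirac masses. We call such a $\sigma$ simply a **current**. Let $a_p(\sigma)$ be the sum of the weights at the cusp $p$. The current is **balanced** if every $a_p(\sigma)$ vanishes. On a closed surface this is automatic.

Currents include:

- transverse cocycles on compact geodesic laminations, which are exactly the currents supported on such laminations [B2, B3];
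- ordinary geodesic currents supported over a compact part of $X$;
- ideal geodesics, simple or not;
- real linear combinations of these.

Fix a smooth $\zeta\ge0$ on $\mathbb H$ whose support maps properly to $X$ and with $\sum_{\gamma\in\Gamma}\zeta\circ\gamma=1$. For a compactly supported Hölder function $f$ on $T^1X$ with $f(-v)=f(v)$, set
$$\sigma[f]=\int_G\Big(\int_g\zeta\,f(\dot g)\,dt\Big)d\sigma(g).$$
This applies to functions on $X$, and to symmetric 2-tensors $k$ through $f(v)=k(v,v)$. Its restriction to functions on $X$ is the **length distribution** $m_\sigma$.

Above height $y_0$, $\sigma[f]$ is a finite weighted sum of integrals along rays. So it extends to locally Hölder $f$ that are integrable along those rays. For $Y>y_0$, we write $\sigma_Y[f]$ for the integral with the rays cut off at height $Y$. The **length** of $\sigma$ is
$$\ell_\sigma=\sigma_Y[1]-\log Y\sum_pa_p(\sigma).$$
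Changes of hyperbolic metric induce bi-Hölder boundary maps, so $\ell_\sigma$ is a function on $\mathcal T$. For a transverse cocycle it is Bonahon's length. For an ideal geodesic it is the length between the horocycles of length one.

Fix a smooth $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\eta_Y=\eta(\log(y/Y))$ in the cusps and $\eta_Y=1$ elsewhere. For two currents and large $Y$, define
$$\operatorname{Sin}(\sigma,\tau)=\iint(\zeta\eta_Y)(g\cap h)\,\sin\theta(g,h)\;d\tau(h)\,d\sigma(g).$$
Here $\theta(g,h)\in(0,\pi)$ is the counterclockwise angle from $g$ to $h$, and the integrand is zero unless $g$ and $h$ cross transversely. We will see that this is well defined. For finitely many weighted geodesics it is the weighted sum of the sines of the crossing angles.

### 1.3 New results

**Theorem 1.** *Let $\sigma,\tau$ be currents. There is a unique continuous function $u_\sigma$ on $X$, of growth $O(y)$ in the cusps, with*
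$$(2-\Delta)u_\sigma=2m_\sigma .$$
*It is locally Hölder. The function $\ell_\sigma$ is differentiable on $\mathcal T$, and*
$$\langle\nabla\ell_\sigma,\nabla\ell_\tau\rangle=\lim_{Y\to\infty}\Big(\sigma_Y[u_\tau]-Y\sum_pa_p(\sigma)a_p(\tau)\Big)-2\operatorname{Sin}(\sigma,\tau).\tag{1}$$
*If $\sigma,\tau$ are balanced, then $u_\sigma,u_\tau\in H^1(X)$, $\ell_\sigma=\int_Xu_\sigma\,dA$, and*
$$\langle\nabla\ell_\sigma,\nabla\ell_\tau\rangle=\int_X\Big(u_\sigma u_\tau+\tfrac12\langle du_\sigma,du_\tau\rangle\Big)dA-2\operatorname{Sin}(\sigma,\tau).\tag{2}$$
*The sine term vanishes if no geodesic of $\operatorname{supp}\sigma$ crosses a geodesic of $\operatorname{supp}\tau$.*

On a closed surface, the infinitesimal shear of a transverse cocycle is $t_\sigma=\frac12J\nabla\ell_\sigma$, where $J$ is the complex structure. This follows from [B1, Theorem E] and [SB]. For balanced sums of disjoint ideal geodesics the same duality is proved in [W, §7]. Thus (2) says that the WP norm of a shear is an $H^{-1}$ norm of its length distribution.

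**Corollary 2.** *Let $X$ be closed, and let $\phi_0,\phi_1,\dots$ be a real orthonormal eigenbasis with $-\Delta\phi_j=\lambda_j\phi_j$ and $\lambda_0=0$. For transverse cocycles $\sigma,\tau$ on any two geodesic laminations,*
$$\langle t_\sigma,t_\tau\rangle=\frac{\ell_\sigma\ell_\tau}{4A}+\frac12\sum_{j\ge1}\frac{\sigma[\phi_j]\,\tau[\phi_j]}{2+\lambda_j}-\frac12\operatorname{Sin}(\sigma,\tau).$$
*The series converges absolutely.*

For a single maximal lamination the sine term is zero, and this is the WP metric tensor in Thurston–Bonahon shear coordinates.

Next we remove the balance condition from Wolpert's explicit formula. Let $\mathcal H(\sigma,\tau)=\int_X\mu_\sigma\overline{\mu_\tau}\,dA$ be the Hermitian product of the harmonic Beltrami differentials representing $\nabla\ell_\sigma$ and $\nabla\ell_\tau$. For distinct geodesic ends $e,e'$ in one cusp, let $a(e,e')\in(0,1)$ be $x(e')-x(e)$ modulo $1$.

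**Theorem 3.** *Let $\alpha,\beta$ be any two ideal geodesics, and fix a lift $g$ of $\alpha$. Then*
$$\begin{aligned}\frac\pi2\mathcal H(\alpha,\beta)={}&\delta_{\alpha\beta}\,(\ell_\alpha+2-2\log2\pi)-\sum_{(e,e')}\log\big(1-e^{-2\pi i\,a(e,e')}\big)\\&+\sum_{h\text{ crossing }g}\big(R(\cos\theta)-i\pi\cos\theta\big)+\sum_{d(g,h)>0}R(\cosh d(g,h)).\end{aligned}$$
*The first sum is over pairs of distinct ends, $e$ of $\alpha$ and $e'$ of $\beta$, in a common cusp, and uses the principal logarithm. In the other sums $h$ runs over lifts of $\beta$, and $\theta=\theta(g,h)$. The sums converge absolutely.*

**A correction.** The real part of our cusp term is $\log\frac1{2\sin\pi a}$. The arXiv version of [W] has $\log\frac{a(1-a)}{2\sin\pi a}$. The extra factor comes from §10 there, where $\prod_{n=0}^N(a+n)$ is evaluated with denominator $\Gamma(a+1)$ instead of $\Gamma(a)$. With this corrected, the real part of Theorem 3 reduces to Wolpert's formula on balanced sums.

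**Theorem 4.**

(a) *If $\sigma$ is a balanced current supported on a geodesic lamination, for example a compactly supported measured lamination, then*
$$\|\nabla\ell_\sigma\|\ge\frac{|\ell_\sigma|}{\sqrt{2\pi|\chi|}}.$$

(b) *Every tangent vector $V$ to $\mathcal T$ satisfies $\|V\|_e\le2\sqrt{2\pi|\chi|}\,\|V\|$ and $\|V\|\le\sqrt{2\pi|\chi|}\,\|V\|_{\rm Th}$. Hence $d_{\rm WP}\le\sqrt{2\pi|\chi|}\;d_{\rm Th}$.*

(c) *A positive geodesic current supported over a compact set satisfies $\inf_{\mathcal T}\ell_\sigma\le\sqrt{4\pi|\chi|\,i(\sigma,\sigma)}$. In particular, a system of distinct primitive closed geodesics with $N$ crossings satisfies*
$$\inf_{\mathcal T}\ell\le\sqrt{8\pi|\chi|N}.$$

*The power of $|\chi|$ is optimal in each inequality. The constant $\sqrt{8\pi}=5.01\ldots$ in (c) cannot be replaced by $4.74$.*

**Method.** We use the classical splitting of a Codazzi tensor into a holomorphic part and a part $f\rho-\operatorname{Hess}f$; see [BS]. Equations for $2-\Delta$ with a length measure as source occur in work on grafting [SW] and co-Minkowski geometry [BF]. The step that yields the product formula is to restrict this splitting to a second geodesic (Lemma 5).

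## 2. Three facts about Hölder currents

We use the interpolation inequality
$$\|F\|_{\nu'}\le C\,\|F\|_\infty^{1-\nu'/\nu}\,\|F\|_\nu^{\nu'/\nu},\qquad0<\nu'<\nu\le1.\tag{3}$$

**(P1) Parameters.** Let $F(x,h)$ be locally Lipschitz in $(x,h)$ and zero for $h$ outside a compact subset of $G$. By (3), the map $x\mapsto F(x,\cdot)$ is locally $\frac12$-Hölder into $C^{1/2}$. Hence $\int F(x,h)\,d\sigma(h)$ is locally $\frac12$-Hölder in $x$. Also, $\sigma$ commutes with integration in $x$ against a compactly supported measure, since that is a Bochner integral in $C^{1/2}$.

**(P2) Support.** If a compactly supported Hölder function $F$ vanishes on $\operatorname{supp}\sigma$, then $\int F\,d\sigma=0$. Indeed, $\operatorname{sgn}(F)(|F|-\delta)_+$ has support disjoint from $\operatorname{supp}\sigma$. By (3) it tends to $F$ in a weaker Hölder norm as $\delta\to0$.

**(P3) Unfolding.** If $F$ is an even, compactly supported Hölder function on $T^1\mathbb H$, then
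$$\int_G\int_gF(\dot g)\,dt\,d\sigma(g)=\sigma\Big[\sum_\gamma F\circ\gamma\Big].$$
To see this, insert $1=\sum\zeta\circ\gamma^{-1}$ on the left and apply the invariance of $\sigma$ to each of the finitely many nonzero terms. In particular $\sigma[f]$ does not depend on $\zeta$.

## 3. A single geodesic

For a function $f$ put $Mf=f\rho-\operatorname{Hess}f$. In curvature $-1$,
$$\operatorname{tr}Mf=(2-\Delta)f,\qquad\operatorname{div}Mf=d\,(2-\Delta)f.$$
So if $\Delta f=2f$, then $Mf$ is trace-free and divergence-free. Equivalently, it is the real part of a holomorphic quadratic differential.

The linearization of scalar curvature at $\rho$ and its formal adjoint are
$$Lk=\operatorname{div}\operatorname{div}k-\Delta\operatorname{tr}k+\operatorname{tr}k,\qquad L^*f=(\operatorname{tr}Mf)\rho-Mf.$$

Let $h$ be the geodesic with endpoints $b,c$, and let $s$ be the hyperbolic sine of the signed distance to $h$. Define
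$$U(s)=1-|s|\operatorname{arccot}|s|,\qquad u_h=\frac2\pi U(s),$$
$$\omega_h=\frac{(b-c)^2\,dz^2}{(z-b)^2(z-c)^2},\qquad q_h=\frac2\pi\operatorname{Re}\omega_h .$$
The function $u_h(z)$ is locally Lipschitz in $(z,h)$. It is positive and comparable to $y^2|\omega_h|=(1+s^2)^{-1}$.

**Lemma 5.** *Let $\delta_h$ be arclength measure on $h$. Then $(2-\Delta)u_h=2\delta_h$. For every smooth compactly supported symmetric tensor $k$ on $\mathbb H$,*
$$\int\langle q_h,k\rangle\,dA=2\int_hk(\dot h,\dot h)\,dt-\int u_h\,Lk\,dA.\tag{4}$$
*For every geodesic $g$ and every $\xi\in C_c^\infty(\mathbb H)$, with primes denoting derivatives along $g$,*
$$\int_g\xi\,q_h(\dot g,\dot g)\,dt+2\,\xi(g\cap h)\sin\theta(g,h)=\int_g(\xi-\xi'')\,u_h\,dt.\tag{5}$$

*Proof.* Write $u_h=\frac2\pi W(s)-|s|$ with $W(s)=1+s\arctan s$. Since $\operatorname{Hess}s=s\rho$,
$$M\big(W(s)\big)=(W-sW')\rho-W''ds^2=\frac{\rho}{1+s^2}-\frac{2\,ds^2}{(1+s^2)^2},$$
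where $ds^2=ds\otimes ds$. Take $h$ to be the imaginary axis and write $z=e^{r+i\vartheta}$. Then $s=\cot\vartheta$, and the right side is $dr^2-d\vartheta^2=\operatorname{Re}(dz^2/z^2)$.

Also $M(-|s|)=2\,n\otimes n\,\delta_h$, where $n$ is the unit conormal of $h$. Thus
$$Mu_h=q_h+2\,n\otimes n\,\delta_h .$$
Taking the trace gives the first claim. It follows that $L^*u_h=2(\rho-n\otimes n)\delta_h-q_h$, which is (4).

If $g=h$, then $u_h=q_h(\dot g,\dot g)=2/\pi$ along $g$, and (5) is clear. Otherwise $s(t)=s(g(t))$ is a nonzero solution of $s''=s$. It vanishes only at a crossing time $t_0$, where $|s'(t_0)|=\sin\theta$. Hence
$$(1-\partial_t^2)\,u_h(g(t))=q_h(\dot g,\dot g)+2\sin\theta\;\delta_{t_0},$$
with no last term if there is no crossing. This is (5). ∎

Both integrals in (5) are locally Lipschitz in $(g,h)$. Therefore $\xi(g\cap h)\sin\theta(g,h)$ is a compactly supported Lipschitz function on $G\times G$, even across the diagonal. By (P1), $\operatorname{Sin}(\sigma,\tau)$ is defined.

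Applying (P2) in each variable shows that $\operatorname{Sin}(\sigma,\tau)=0$ when the supports do not cross. The same argument shows independence of $Y$, since there are no crossings high in the cusps. Independence of $\zeta$ will follow from (1).

## 4. The potential of a current

**Proposition 6.** *The function $u_\sigma$ of Theorem 1 exists, is unique, and is locally $\frac12$-Hölder. At each cusp,*
$$u_\sigma=a_p(\sigma)\,y+O(1/y).\tag{6}$$
*There is an integrable holomorphic quadratic differential $\Phi_\sigma$ on $X$ such that, for all smooth compactly supported symmetric tensors $k$,*
$$\int_X\langle\operatorname{Re}\Phi_\sigma,k\rangle\,dA=2\sigma[k]-\int_Xu_\sigma\,Lk\,dA.\tag{7}$$

*Proof.* **Uniqueness.** Consider a solution of $\Delta w=2w$ in a cusp. Its zeroth Fourier mode is a combination of $y^2$ and $y^{-1}$. Each other mode is a combination of an exponentially growing and an exponentially decaying solution. So if $w$ is square integrable or $O(y)$, then $w=O(1/y)$. By interior estimates its covariant derivatives are $O(1/y)$ too. Uniqueness now follows from the maximum principle.

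**Existence.** Suppose the rays of $\sigma$ at $p$ are $x=x_j$, with weights $c_j$. By Lemma 5,
$$u^0=\frac2\pi\sum_jc_j\sum_{n\in\mathbb Z}U\Big(\frac{x-x_j-n}{y}\Big)$$
solves $(2-\Delta)u^0=2m_\sigma$ on $\{y>y_0\}$.

Integrating $U-sU'=(1+s^2)^{-1}$ gives $\int_{\mathbb R}U=\pi/2$. So the mean of $u^0$ in $x$ is $a_p(\sigma)y$. Since $U''$ is a finite measure, the $m$-th Fourier coefficient of $u^0$ is $O(m^{-2}y^{-1})$ for $m\neq0$. Hence $u^0=a_p(\sigma)y+O(1/y)$.

Fix $Y>y_0$, and let $f=(1-\eta_Y)u^0$ in each cusp and $f=0$ elsewhere. The distribution $T=2m_\sigma-(2-\Delta)f$ has compact support. There is a distribution $w_0$ with $(2-\Delta)w_0=T$ that is square integrable high in the cusps. Indeed, a properly supported parametrix reduces this to the case $T\in C_c^\infty$, where the $L^2$ resolvent applies. Then $u_\sigma=f+w_0$ solves the equation. It satisfies
$$u_\sigma-u^0=O(1/y),\tag{8}$$
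which gives (6).

**Local structure.** Lift to a disc $B\subset\mathbb H$. Choose $\psi\in C_c^\infty(G)$ equal to $1$ on all geodesics meeting $B$. By Lemma 5, (P1) and (P3), the function $\int\psi(h)u_h\,d\sigma(h)$ solves the same equation as $u_\sigma$ on $B$. By elliptic regularity,
$$u_\sigma=\int\psi(h)\,u_h\,d\sigma(h)+w\quad\text{on }B,\qquad w\text{ smooth},\quad\Delta w=2w.\tag{9}$$
So $u_\sigma$ is locally $\frac12$-Hölder by (P1).

The right side of (7) defines a tensor-valued distribution $q_\sigma$. By (4) and (9),
$$q_\sigma=\int\psi(h)\,q_h\,d\sigma(h)+Mw\quad\text{on }B.\tag{10}$$
Both terms are real parts of holomorphic quadratic differentials. So $q_\sigma=\operatorname{Re}\Phi_\sigma$ with $\Phi_\sigma$ holomorphic.

High in a cusp, the same computation gives
$$q_\sigma=\frac2\pi\operatorname{Re}\sum_j\frac{c_j\,\pi^2dz^2}{\sin^2\pi(z-x_j)}+Mw_0 .$$
This has bounded hyperbolic norm. Since $\Phi_\sigma$ is periodic and holomorphic, it is $O(e^{-2\pi y})\,dz^2$, and so it is integrable. ∎

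## 5. The gradient of length

For closed geodesics the next statement is Gardiner's formula. See [W, Wf] for variations of the lengths of arcs and measured laminations. We give a proof valid for all currents.

**Proposition 7.** *The function $\ell_\sigma$ is differentiable, and $\nabla\ell_\sigma$ is represented by $\mu_\sigma=y^2\overline{\Phi_\sigma}$. Moreover*
$$\mathcal H(\sigma,\tau)=\sigma[\Phi_\tau].\tag{11}$$

*Proof.* Parametrize a neighborhood of $X$ in $\mathcal T$ by a smooth family of hyperbolic metrics $\rho_\epsilon$, $\epsilon\in\mathbb R^{\dim\mathcal T}$, with $\rho_0=\rho$. Since all cusps are isometric, we may assume $\rho_\epsilon=\rho$ outside a fixed compact set. Let $k$ be the part of $\rho_\epsilon-\rho$ that is linear in $\epsilon$. It has compact support and satisfies $Lk=0$. We claim that
$$\ell_\sigma(\rho_\epsilon)-\ell_\sigma(\rho)=\tfrac12\sigma[k]+O(|\epsilon|^{3/2}).\tag{12}$$

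For a $\rho$-geodesic $g$ in the universal cover, let $g^\epsilon$ be the $\rho_\epsilon$-geodesic with the same endpoints. For $v=\dot g(t)$, let $\pi_\epsilon(v)$ be the $\rho_\epsilon$-orthogonal projection of $g(t)$ to $g^\epsilon$. Let $f_\epsilon(v)$ be the $\rho_\epsilon$-speed of this projection.

**A uniform estimate.** In the metric $\rho_\epsilon$, the curve $g$ is a uniform quasigeodesic with geodesic curvature $O(|\epsilon|)$. Let $r$ be its signed distance from $g^\epsilon$, and let $s=\sinh r$. By the Morse lemma $s$ is uniformly bounded. With respect to $\rho_\epsilon$-arclength, $s-s''=O(|\epsilon|)$.

A bounded $s$ is the convolution of $s-s''$ with $\frac12e^{-|t|}$, so $s$ and $s'$ are $O(|\epsilon|)$. In this parametrization the projection has speed $\sqrt{1-r'^2}/\cosh r=1+O(|\epsilon|^2)$. So it maps $g$ monotonically onto $g^\epsilon$, and
$$f_\epsilon(v)-|v|_{\rho_\epsilon}=O(|\epsilon|^2)\quad\text{uniformly in }v.\tag{13}$$

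**A Hölder estimate.** Normalized developing maps of the $\rho_\epsilon$ depend smoothly on $\epsilon$ on compact sets. They are uniformly bi-Lipschitz, so their boundary maps are uniformly bi-Hölder, with some exponent $\nu$.

Both $\pi_\epsilon(v)$ and $f_\epsilon(v)$ are smooth functions of the developed images of $v$ and of its two endpoints. They are therefore locally $\nu$-Hölder, uniformly in $\epsilon$. By (3) and (13), on each compact set,
$$\big\|f_\epsilon-|\cdot|_{\rho_\epsilon}\big\|_{\nu/4}=O(|\epsilon|^{3/2}).\tag{14}$$

**The cusps.** High on a ray of $\sigma$, the geodesic $g^\epsilon$ is vertical, at horizontal distance $\delta=O(|\epsilon|)$ from $g$. The projection sends height $y$ to $\sqrt{y^2+\delta^2}$. So along the ray,
$$f_\epsilon=1+O(|\epsilon|^2y^{-2}),\qquad\eta_Y\circ\pi_\epsilon-\eta_Y=O(y^{-2}).\tag{15}$$

**Proof of (12).** Change variables along each geodesic and apply (P3). This shows that $\sigma[\eta_Y]$, computed in the metric $\rho_\epsilon$, equals $\sigma[(\eta_Y\circ\pi_\epsilon)f_\epsilon]$ computed in $\rho$. For large $Y$, the difference $\sigma[\eta_Y]-\ell_\sigma$ is the same in both metrics. Letting $Y\to\infty$ and using (15),
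$$\ell_\sigma(\rho_\epsilon)-\ell_\sigma(\rho)=\sigma[f_\epsilon-1].$$
We also have $|v|_{\rho_\epsilon}=1+\frac12k(v,v)+O(|\epsilon|^2)$ in $C^1$. Now (14) on a compact set and (15) on the rays give (12).

**The gradient.** By (12), (7) and $Lk=0$,
$$d\ell_\sigma(k)=\frac14\int_X\langle\operatorname{Re}\Phi_\sigma,k\rangle\,dA.$$
If $\mu$ is the Beltrami differential of the variation $k$, the trace-free part of $k$ is $2\operatorname{Re}(\bar\mu\,y^{-2}dz^2)$. For quadratic differentials,
$$\langle\operatorname{Re}\Phi,\operatorname{Re}\Psi\rangle=2y^4\operatorname{Re}(\overline\Phi\Psi).$$
Hence $d\ell_\sigma(\mu)=\operatorname{Re}\int\mu\,y^2\Phi_\sigma\,dA$. This identifies the gradient.

**Proof of (11).** Let $\Psi$ be an integrable holomorphic quadratic differential, and put $k=\eta_Y\operatorname{Re}\Psi$ in (7). Since $L\operatorname{Re}\Psi=0$, the function $Lk$ is supported in $Y\le y\le eY$, where it is exponentially small. By (6), letting $Y\to\infty$ gives
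$$\operatorname{Re}\int_X\overline{\Phi_\sigma}\,\Psi\,y^4\,dA=\operatorname{Re}\sigma[\Psi].$$
Take $\Psi=\Phi_\tau$ and $\Psi=i\Phi_\tau$. ∎

## 6. Proof of Theorem 1 and Corollary 2

**Formula (1).** Let $\xi=\zeta\eta_Y\in C_c^\infty(\mathbb H)$. Use (9) and (10) for $\tau$ on a disc containing $\operatorname{supp}\xi$. Integrate (5) against $\psi(h)\,d\tau(h)$, using (P1), and add the identity
$$\int_g\xi\,(Mw)(\dot g,\dot g)\,dt=\int_g(\xi-\xi'')\,w\,dt.$$
For every geodesic $g$ we obtain
$$\int_g\xi\,q_\tau(\dot g,\dot g)\,dt+2\int\xi(g\cap h)\sin\theta(g,h)\,d\tau(h)=\int_g(\xi-\xi'')\,u_\tau\,dt.$$
Each term is a compactly supported Hölder function of $g$. Apply $\sigma$ and unfold by (P3), using $\sum_\gamma\xi\circ\gamma=\eta_Y$:
$$\sigma[\eta_Yq_\tau]+2\operatorname{Sin}(\sigma,\tau)=\sigma[u_\tau\,M\eta_Y].\tag{16}$$

By (11), the first term tends to $\langle\nabla\ell_\sigma,\nabla\ell_\tau\rangle$ as $Y\to\infty$. On the right, the part below height $Y$ is $\sigma_Y[u_\tau]$.

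On a ray of $\sigma$ at the cusp $p$, put $t=\log y$. By (6), the part above height $Y$ is the weight of the ray times
$$\int_{\log Y}^{\infty}(\eta_Y-\eta_Y'')\big(a_p(\tau)e^t+O(e^{-t})\big)dt=-a_p(\tau)Y+O(1/Y).$$
Here we used $(\eta_Y-\eta_Y'')e^t=\big((\eta_Y-\eta_Y')e^t\big)'$. Summing over the rays in (16) proves (1).

**Formula (2).** Put
$$E(f_1,f_2)=\int_X\big(f_1f_2+\tfrac12\langle df_1,df_2\rangle\big)dA.$$
Let $\sigma,\tau$ be balanced. Then $u_\sigma$ and $u_\tau$ are $O(1/y)$, and the limit in (1) is $\sigma[u_\tau]$. We must show that this equals $E(u_\sigma,u_\tau)$.

Let $P_r$ be convolution on $\mathbb H$ with a smooth radial probability kernel supported within distance $r\le1$. On $X$, this operator is self-adjoint, commutes with $\Delta$, and tends strongly to the identity on $L^2$ as $r\to0$. For $f\in C_c^\infty(X)$,
$$E(P_ru_\sigma,f)=\frac12\int_Xu_\sigma\,(2-\Delta)P_rf\,dA=\sigma[P_rf].$$
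For fixed $r$, the functions $P_ru_\sigma$ and $P_ru_\tau$ and their derivatives are $O(1/y)$. Taking $f=\eta_YP_ru_\tau$ and letting $Y\to\infty$ gives
$$E(P_ru_\sigma,P_ru_\tau)=\sigma[P_r^2u_\tau].\tag{17}$$

As $r\to0$, the functions $P_r^2u_\tau$ tend to $u_\tau$ locally uniformly. They are locally bounded in $C^{1/2}$ and uniformly $O(1/y)$. By (3), and by dominated convergence on the rays, the right side of (17) tends to $\sigma[u_\tau]$.

Taking $\tau=\sigma$ shows that $P_ru_\sigma$ is bounded in $H^1$. Hence $u_\sigma\in H^1$, and likewise $u_\tau\in H^1$. Since $P_r$ commutes with $(2-\Delta)^{1/2}$, it also tends strongly to the identity on $H^1$. So (17) gives $E(u_\sigma,u_\tau)=\sigma[u_\tau]$, proving (2).

Finally, balance gives
$$\ell_\sigma=\sigma[\eta_Y]=E(u_\sigma,\eta_Y)\longrightarrow\int_Xu_\sigma\,dA,$$
because $\eta_Y\to1$ in $H^1$. This completes the proof of Theorem 1. ∎

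**Corollary 2.** The coefficient of $\phi_j$ in $u_\sigma$ is $2\sigma[\phi_j]/(2+\lambda_j)$. Parseval's identity in $H^1$ gives the absolutely convergent series
$$E(u_\sigma,u_\tau)=\sum_{j\ge0}\frac{2\,\sigma[\phi_j]\,\tau[\phi_j]}{2+\lambda_j}.$$
The term $j=0$ is $\ell_\sigma\ell_\tau/A$. Now use (2) and $4\langle t_\sigma,t_\tau\rangle=\langle\nabla\ell_\sigma,\nabla\ell_\tau\rangle$. ∎

## 7. Ideal geodesics: proof of Theorem 3

**Convergence.** By (6), $u_\beta$ is bounded below. Let $F$ be a finite set of lifts of $\beta$, and put $f=\sum_{h\in F}u_h-u_\beta$ on $\mathbb H$. Then $f$ is continuous, bounded above, and satisfies $\Delta f\ge2f$ as a distribution.

The function $C=\cosh d(i,\cdot)$ satisfies $\Delta C=2C$. For $\delta>0$, the function $f-\delta C$ is negative outside a compact set and subharmonic where it is positive. So it is nonpositive, and letting $\delta\to0$ gives $f\le0$.

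Thus the sum $\sum_hu_h$ over all lifts converges and is at most $u_\beta$. The convergence is locally uniform, because $u_h(z)/u_h(z')$ is bounded in terms of $d(z,z')$ alone. By the uniqueness in Proposition 6, the sum equals $u_\beta$. Since $y^2|\omega_h|$ is comparable to $u_h$, we may sum (4) and obtain $\Phi_\beta=\frac2\pi\sum_h\omega_h$. By (11),
$$\frac\pi2\mathcal H(\alpha,\beta)=\int_g\sum_h\omega_h(\dot g,\dot g)\,dt.\tag{18}$$

Put an end of $g$ at $\infty$ in the cusp coordinate. The sum of $u_h$ over the lifts not ending at $\infty$ is $u_\beta-u^0$, which is $O(1/y)$ by (8). This is integrable against $dt=dy/y$. So the part of (18) coming from lifts that share no endpoint with $g$ converges absolutely and can be integrated term by term.

**Lifts sharing no endpoint with $g$.** Take $g=(0,\infty)$, and let $h$ have endpoints $b>c$. Put $\kappa=(b+c)/(b-c)$. The integral of $\omega_h$ along $g$ is
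$$\int_0^{i\infty}\frac{(b-c)^2z\,dz}{(z-b)^2(z-c)^2}=\int_0^{i\infty}\Big(\frac b{(z-b)^2}+\frac c{(z-c)^2}-\frac{\kappa}{z-b}+\frac{\kappa}{z-c}\Big)dz .$$
If $bc>0$, this equals $R(\kappa)$, and $|\kappa|=\cosh d(g,h)$. If $b>0>c$, it equals $R(\kappa)+i\pi\kappa$, and $\kappa=-\cos\theta(g,h)$. Since $R$ is even, these give the last two sums of the theorem.

**Distinct ends in one cusp.** Put $e$ at $x=0$ and $e'$ at $x=a\in(0,1)$. The lifts $x=a+n$, $n\in\mathbb Z$, contribute the differential
$$\frac{\pi^2dz^2}{\sin^2\pi(z-a)}=-4\pi^2\sum_{m\ge1}m\,e^{2\pi im(z-a)}dz^2.$$
Integrate along $g$ over $y\ge\delta$, and let $\delta\to0$. The result is
$$\lim_{\delta\to0}\sum_{m\ge1}\Big(\frac1m+2\pi\delta\Big)e^{-2\pi m(\delta+ia)}=-\log(1-e^{-2\pi ia}).$$

**Equal ends.** If $\alpha=\beta$, there remain $g$ and its parabolic translates at its two ends. Write $\ell=\ell_\alpha$. Parametrize $g$ so that the heights in the two cusp coordinates are $y_+=e^{t-\ell}$ and $y_-=e^{-t}$.

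With $Q(y)=(\pi y/\sinh\pi y)^2$, the remaining integrand is $Q(y_+)+Q(y_-)-1$. The $-1$ corrects for counting $g$ twice. The function $Q(y)/y$ has antiderivative $\log\sinh\pi y-\pi y\coth\pi y$, so
$$\int_\delta^\infty Q(y)\,\frac{dy}y=1-\log(2\pi\delta)+o(1)\qquad(\delta\to0).$$
The integral over $-\log Y\le t\le\ell+\log Y$ is therefore
$$2\big(1-\log(2\pi e^{-\ell}/Y)\big)-(\ell+2\log Y)+o(1)=\ell+2-2\log2\pi+o(1).$$
This proves Theorem 3. ∎

**A check.** On the thrice-punctured sphere all gradients vanish. Let $\alpha$ be one of the three Farey edges, so that $\ell_\alpha=2\log2$. Sum Theorem 3 over the three Farey edges $\beta$.

There are two cusp terms, each equal to $-\log2$. There are $2d(n)d(n+1)$ lifts at distance $\operatorname{arccosh}(2n+1)$ from $g$, where $d(n)$ counts divisors. We obtain
$$\sum_{n\ge1}d(n)\,d(n+1)\Big((2n+1)\log\frac{n+1}n-2\Big)=\log2\pi-1 .$$
No novelty is claimed for this identity; compare the divisor convolution identities of [FKR].

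## 8. Proof of Theorem 4

For a balanced current, Theorem 1 and the Cauchy–Schwarz inequality give
$$\|\nabla\ell_\sigma\|^2+2\operatorname{Sin}(\sigma,\sigma)\ge\int_Xu_\sigma^2\,dA\ge\frac{\ell_\sigma^2}A.\tag{19}$$

**(a)** On a lamination the sine term in (19) vanishes.

**(b)** We use the following standard facts; see [K2, Proposition 2.6], [T] and [HOPP]. Every tangent vector is the infinitesimal earthquake $\pm\frac12J\nabla\ell_\sigma$ of a compactly supported measured lamination $\sigma$, with the sign fixed by the left/right convention. Its earthquake norm is $\ell_\sigma$ by definition. The Thurston norm is $\|V\|_{\rm Th}=\sup_\sigma d\ell_\sigma(V)/\ell_\sigma$, and $d_{\rm Th}$ is its path metric.

The first inequality is now (a). For the second, every $V$ is also of the form $\nabla\ell_\sigma$, since $J$ is invertible. Then by (a),
$$\|V\|^2=d\ell_\sigma(V)\le\ell_\sigma\|V\|_{\rm Th}\le\sqrt A\,\|V\|\,\|V\|_{\rm Th}.$$
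Integrating along paths gives the inequality for distances.

**(c)** The intersection number is the integral defining $\operatorname{Sin}$ with the sine omitted. So $\operatorname{Sin}\le i$ on positive currents.

Choose a filling system $\gamma$ of closed geodesics, and put $\sigma_\delta=\sigma+\delta\gamma$ with $\delta>0$. The function $\ell_\gamma$ is proper on $\mathcal T$ [K1], so $\ell_{\sigma_\delta}$ has a minimum. At that point its gradient vanishes, and (19) gives
$$\ell_\sigma^2\le\ell_{\sigma_\delta}^2\le2A\,i(\sigma_\delta,\sigma_\delta).$$
The right side does not depend on the metric. Let $\delta\to0$. For a curve system with $N$ crossings, counted as unordered pairs of crossing branches, $i(\sigma,\sigma)=2N$.

**Optimality.** Pull back a measured lamination and a tangent vector from a fixed genus two surface to a cover of degree $n$. This multiplies $|\chi|$, lengths, earthquake norms and squared WP norms by $n$. The Thurston norm stays bounded, since it is at most twice the supremum norm of a representing Beltrami differential. So the power of $|\chi|$ in (a) and (b) is optimal.

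For (c), tile $\mathbb H$ by regular right-angled pentagons. Their side length $s_0$ satisfies $\cosh s_0=(1+\sqrt5)/2$. The orientation-preserving symmetry group is the $(2,4,5)$ triangle group. Let $X$ be the quotient by a torsion-free normal subgroup of finite index, which can be taken arbitrarily large.

The edges form a system of closed geodesics. If it has $N$ crossings, there are $2N$ edges and $4N/5$ faces, so $|\chi|=N/5$. Its length is
$$2s_0N=2\sqrt5\,s_0\sqrt{|\chi|N},\qquad2\sqrt5\,s_0=4.746\ldots$$
The differential of this length is a holomorphic quadratic differential invariant under a triangle group, so it vanishes. Length is convex along earthquake paths, and these join $X$ to every point of $\mathcal T$ [K1]. Hence $X$ is a global minimum. This proves both optimality claims for (c). ∎
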